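\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}

\title[No strongly normal subsequence, from one estimate]
{A weakly null sequence with no strongly normal subsequence, from one estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B26; Secondary 46B10, 03E17}

\begin{document}

\begin{abstract}
K\k{a}kol proved that for $|\Gamma|\geqslant\mathfrak c$ the dual of
$\ell_1(\Gamma)$ contains a normalized weakly null sequence with no strongly
normal subsequence. We derive this from one estimate, the triangle inequality
in $\ell_p$. Taking $p=2$ gives weak nullity, and letting $p\downarrow1$
excludes every subsequence. As a supplement, we show that $\mathfrak c$ can be
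replaced by $\nonM$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real or complex Banach space. A sequence $(y_n)$ of norm-one
functionals on $E$ is \emph{normal} if it is weak$^*$-null. It is
\emph{strongly normal} if $\{x\in E:\sum_n|y_n(x)|<\infty\}$ is norm dense in
$E$. \'Sliwa \cite{S12} proved that $E$ has an infinite-dimensional separable
quotient if and only if $E^*$ contains a strongly normal sequence. He asked
whether every normal sequence has a strongly normal subsequence. K\k{a}kol
gave the following negative answer, where $\mathfrak c=2^{\aleph_0}$.

\begin{theorem}[{K\k{a}kol \cite{K}}]\label{main}
For every set $\Gamma$ with $|\Gamma|\geqslant\mathfrak c$, the dual
$\ell_1(\Gamma)^*$ contains a normalized weakly null sequence with no strongly
normal subsequence.
\end{theorem}

\subsection*{Known proofs}
K\k{a}kol \cite[Proposition~2.1]{K} places a copy of the harmonic sequence on
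every infinite subset of $\N$ and proves two separate estimates for the
resulting functionals. A Cauchy--Schwarz estimate gives weak nullity. To
exclude subsequences, he computes the norms of all their partial sums,
\[
 \|y_{b_1}+\dots+y_{b_m}\|=1+\tfrac12+\dots+\tfrac1m .
\]
This is the core of his proof. It is a rearrangement argument, which compares
the ranks that $b_1,\dots,b_m$ can have in an arbitrary infinite set and uses
the monotonicity of $1/j$. His second example \cite[Proposition~4.1]{K}, on
the space weak-$\ell_2$, also rests on partial sums and monotonicity.

\'Sliwa \cite[Corollary~7.3]{S26} recovers the result for real
$\ell_1(\mathfrak c)$ as part of a classification of summability spectra. His
route uses the subspace structure of Lorentz sequence spaces, a selection
theorem for weak$^*$ basic sequences, and a quotient map. According to
\cite{S26}, a negative answer to the question also appears in the companion
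preprint arXiv:2610.12787, which we have not consulted.

\subsection*{What is new}
We keep K\k{a}kol's example, his test vectors, and his idea of obtaining weak
nullity from $\ell_2$. The new step is to test summability with the
$\ell_p$-norms, $p\downarrow1$, in place of partial sums. A partial sum depends
on where the terms of a sequence are placed, so the different copies of the
harmonic sequence have to be compared. An $\ell_p$-norm does not, so there is
nothing to compare. This removes the partial-sum functionals, the computation
of their norms and the rearrangement argument. The estimate that gives weak
nullity now also excludes the subsequences.

Section~\ref{sec:proof} is the complete proof. Section~\ref{sec:supp}, which
is not needed for it, weakens the hypothesis on $|\Gamma|$.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

For an infinite set $A\subseteq\N$, let $h_A$ be the sequence with the values
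$1,\frac12,\frac13,\dots$ at the successive points of $A$ and $0$ elsewhere.
For $1<p<\infty$, all the $h_A$ have the same finite $\ell_p$-norm
$c_p=(\sum_j j^{-p})^{1/p}$. Since the harmonic series diverges,
$c_p\to\infty$ as $p\downarrow1$.

As $|\Gamma|\geqslant\mathfrak c$, we can list all the $h_A$, with repetitions
allowed, as $(h_\gamma)_{\gamma\in\Gamma}$. For $x\in\ell_1(\Gamma)$ put
$Tx=\sum_\gamma x(\gamma)h_\gamma$. By the triangle inequality,
\begin{equation}\label{one}
 \|Tx\|_p\leqslant c_p\|x\|_1\qquad(1<p<\infty).
\end{equation}
Let $y_n(x)$ be the $n$th coordinate of $Tx$. Then
$\|y_n\|=\sup_\gamma|h_\gamma(n)|=1$, the value $1$ being attained for
$A=\{n,n+1,\dots\}$. The sequence $(y_n)$ is weakly null, because it is the
image of the weakly null coordinate functionals of $\ell_2$ under the adjoint
of the bounded operator $T:\ell_1(\Gamma)\to\ell_2$.

Let $B\subseteq\N$ be infinite, and let $e_\gamma$ denote the unit vectors of
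$\ell_1(\Gamma)$. Restrict the identity $h_\gamma=Tx+T(e_\gamma-x)$ to $B$.
Since $\|\cdot\|_p\leqslant\|\cdot\|_1$, estimate \eqref{one} gives
\begin{equation}\label{two}
 \|\one_Bh_\gamma\|_p\leqslant\sum_{n\in B}|y_n(x)|+c_p\|e_\gamma-x\|_1 .
\end{equation}
Choose $\gamma$ with $h_\gamma=h_B$, so that the left side is $c_p$. If
$\sum_{n\in B}|y_n(x)|<\infty$, divide by $c_p$ and let $p\downarrow1$ to get
$\|e_\gamma-x\|_1\geqslant1$. Hence such vectors $x$ are not dense, and
$(y_n)_{n\in B}$ is not strongly normal. \qed

\section{Supplements}\label{sec:supp}

\subsection*{Other sequences and exponents}
The proof uses neither positivity nor monotonicity of the harmonic sequence.
Let $1\leqslant q<\infty$, and replace $(1/j)$ by any scalar sequence
$h\in\bigl(\bigcap_{p>q}\ell_p\bigr)\setminus\ell_q$ with
$|h(1)|=\|h\|_\infty=1$. Use $\ell_{q+1}$ for weak nullity, bound the first
term in \eqref{two} by $\|\one_BTx\|_q$ instead of $\|\one_BTx\|_1$, and let
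$p\downarrow q$. We obtain a normalized weakly null sequence such that
$(y_n(x))\in\ell_p$ for all $x$ and all $p>q$, while
$\{x:\sum_{n\in B}|y_n(x)|^q<\infty\}$ is dense for no infinite $B$. This is
the subsequence spectrum $(q,\infty)$, realized in \cite{S26} by means of
Lorentz spaces.

\subsection*{Smaller index sets}
Identify subsets of $\N$ with points of the Cantor space $2^{\N}$. Let $\nonM$
be the least cardinality of a nonmeager subset of $2^{\N}$. Then
$\aleph_1\leqslant\nonM\leqslant\mathfrak c$, and
$\nonM=\aleph_1<\mathfrak c$ in the Cohen model \cite[Section~11]{B}. We
combine \eqref{two} with a standard kind of category argument; compare the
upper bound for the rearrangement number in \cite{R}.

\begin{theorem}\label{nonM}
The conclusion of Theorem~\ref{main} holds whenever $|\Gamma|\geqslant\nonM$.
\end{theorem}

\begin{proof}
The space $[\N]^\infty$ of infinite subsets of $\N$ has countable complement
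in $2^{\N}$. So there is a nonmeager family $\mathcal A\subseteq[\N]^\infty$
of cardinality $\nonM$, and we may assume that it contains every set
$\{n,n+1,\dots\}$. List the sequences $h_A$, $A\in\mathcal A$, as
$(h_\gamma)_{\gamma\in\Gamma}$, and define $T$ and $y_n$ as in
Section~\ref{sec:proof}. As before, $(y_n)$ is normalized and weakly null, and
\eqref{two} holds for every $\gamma$.

Fix an infinite $B\subseteq\N$. For $k\in\N$ let
\[
 U_k=\bigl\{A\in[\N]^\infty:\ \|\one_Bh_A\|_p>k+c_p/2
 \text{ for some }p\in(1,\infty)\bigr\}.
\]
This set is open in $[\N]^\infty$: the strict inequality is witnessed by
finitely many coordinates, and $h_A(n)$ depends only on $A\cap\{1,\dots,n\}$.
It is dense, because it contains every infinite $A$ with $A\setminus B$
finite. Indeed, for such $A$ we have
$\|\one_Bh_A\|_p\geqslant c_p-|A\setminus B|$, and $c_p\to\infty$ as
$p\downarrow1$.

Since $\mathcal A$ is nonmeager, some $A\in\mathcal A$ lies in every $U_k$.
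Choose $\gamma$ with $h_\gamma=h_A$. If $\|e_\gamma-x\|_1\leqslant\frac12$,
then \eqref{two} gives $\sum_{n\in B}|y_n(x)|>k$ for every $k$. Hence
$(y_n)_{n\in B}$ is not strongly normal.
\end{proof}

Following \cite{K}, let $\theta$ be the least infinite cardinal $\kappa$ such
that $\ell_1(\kappa)^*$ contains a normal sequence with no strongly normal
subsequence. Let $\mathfrak b$ be the least size of a family in $\N^{\N}$ with
no eventual upper bound. The inequality $\theta\geqslant\mathfrak b$ is
classical \cite[proof of Corollary~11]{FKLS}, and we recall the argument. Let
$(y_n)$ be normal and let $D$ be a dense set with $|D|<\mathfrak b$. For
$x\in D$ choose $f_x\in\N^{\N}$ such that $|y_n(x)|\leqslant2^{-k}$ whenever
$n\geqslant f_x(k)$. Some strictly increasing sequence $(n_k)$ eventually
dominates every $f_x$, and then $\sum_k|y_{n_k}(x)|<\infty$ for all $x\in D$.

Thus Theorem~\ref{nonM} sharpens the bounds
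$\mathfrak b\leqslant\theta\leqslant\mathfrak c$ of \cite{K} to
\[
 \mathfrak b\leqslant\theta\leqslant\nonM .
\]
To our knowledge this upper bound is new. It shows that $\theta<\mathfrak c$
is relatively consistent with ZFC. We do not decide K\k{a}kol's question
whether $\theta=\mathfrak b$ always holds.

\end{document}
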